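\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aa}{\mathbb A}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathbb K}
\newcommand{\Lth}{\mathrm L}
\newcommand{\KL}{\mathbb L}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KGW}{\mathbb{GW}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\THH}{\mathrm{THH}}
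\newcommand{\TC}{\mathrm{TC}}
\newcommand{\N}{\mathrm N}
\newcommand{\QF}{\mathrm Q}
\newcommand{\Dual}{\mathrm D}
\newcommand{\Dperf}{\mathcal D^{\mathrm p}}
\newcommand{\C}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sym}{\mathrm s}
\newcommand{\qdr}{\mathrm q}
\newcommand{\nor}{\mathrm n}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\Ct}{\mathrm C_2}
\newcommand{\hC}{{\mathrm h\Ct}}
\newcommand{\tC}{{\mathrm t\Ct}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Bcy}{\mathrm B^{\mathrm{cy}}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\Ind}{Ind}
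\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator*{\colim}{colim}

\title{A criterion for the motivic representability of hermitian K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the quasi-compact quasi-separated schemes over which symmetric Grothendieck-Witt theory is represented by a motivic spectrum. This happens exactly when algebraic K-theory is $\Aa^1$-invariant on smooth schemes over the base, and the tensor square of the Tate construction of the structure sheaf agrees with its cdh sheafification at the points of residue characteristic 2. For an affine base, the second condition is equivalent to homotopy invariance of symmetric L-theory in a single variable. It does not follow from the first: we construct a K-regular normal domain of characteristic 2 whose hermitian K-theory is not homotopy invariant.
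\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cohomological invariant of schemes becomes accessible to the methods of motivic homotopy theory, such as the six operations, once it is represented by a motivic spectrum. For algebraic K-theory two of the necessary ingredients, Nisnevich descent and the projective line formula, are available over every quasi-compact quasi-separated (qcqs) base. The third, $\Aa^1$-invariance, is a regularity condition on the base. It holds for regular Noetherian rings, but also for valuation rings and for perfect rings \cite{KM,AMM}.

When 2 is invertible, hermitian K-theory asks for nothing more. Its motivic spectrum was constructed by Hornbostel \cite{Hor}, and L-theory, which accounts for the difference between hermitian and algebraic K-theory, is then always homotopy invariant by a theorem going back to Karoubi \cite{Kar,KSW}. With no assumption on 2, Calmès, Harpaz and Nardin \cite{CHN} proved that symmetric Grothendieck-Witt theory is represented by a motivic spectrum if the base is regular, Noetherian and of finite Krull dimension. Over an arbitrary qcqs base $S$ they obtain a motivic ring spectrum $\KQ_S$ by forcing $\Aa^1$-invariance, which may change the invariant. The purpose of this paper is to find all bases over which nothing is changed.

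The answer involves the following complex. For a commutative ring $R$ let $\cE_R=R^{\tC}$ be the Tate construction of the trivial action, viewed as an $R$-module through the Tate-valued Frobenius. Its homotopy groups are alternately $R/2$ and the 2-torsion of $R$, and $a\in R$ acts on them as multiplication by $a^2$. Using the derived tensor product, we set
\[
\Theta(R)=\cE_R\otimes_R\cE_R ,
\]
and we write $\Theta_{\cdh}$ for the cdh sheafification of this functor (see \S\ref{ss:cdh}).

\begin{theorem}\label{thm:main}
Let $S$ be a qcqs scheme. Symmetric Grothendieck-Witt theory $\KGW^{\sym}$ is represented by a motivic spectrum over $S$ if and only if the following two conditions hold:
\begin{enumerate}
\item[(a)] Algebraic K-theory $\KK$ is $\Aa^1$-invariant on smooth $S$-schemes.
\item[(b)] The map $\Theta(\cO_{S,s})\to\Theta_{\cdh}(\cO_{S,s})$ is an equivalence for every point $s\in S$ of residue characteristic 2.
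\end{enumerate}
In this case $\KQ_S$ represents $\KGW^{\sym}$ together with all its shifts.
\end{theorem}

As in \cite{CHN}, symmetric forms are defined by homotopy fixed points on perfect complexes, and $\KK$, $\KGW$ and $\KL$ are the Karoubi-localising versions of $\K$, $\GW$ and $\Lth$. The two versions agree on regular Noetherian schemes. The statement for $\GW^{\sym}$ itself is Corollary~\ref{cor:connective}.

Theorem~\ref{thm:main} raises two questions:
\begin{enumerate}
\item What does condition (b) express on its own?
\item Can it be omitted? In other words, is hermitian K-theory motivic whenever algebraic K-theory is, as it is when 2 is invertible?
\end{enumerate}
The answer to the first question is the main step in the proof.

\begin{theorem}[Homotopy invariance]\label{thm:L}
For any commutative ring $R$ the following are equivalent:
\begin{enumerate}
\item The map $\KL^{\sym}(R)\to\KL^{\sym}(R[t])$ is an equivalence.
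\item The functor $\KL^{\sym}$ is $\Aa^1$-invariant on all smooth $R$-schemes.
\item The map $\Theta(R)\to\Theta_{\cdh}(R)$ is an equivalence.
\end{enumerate}
\end{theorem}

The argument runs as follows. Quadratic L-theory satisfies cdh descent (\S\ref{s:cdh}), and symmetric L-theory is homotopy invariant at the points of the cdh topology (\S\ref{s:valuation}). The failure of homotopy invariance for $\KL^{\sym}$ is therefore a failure of cdh descent for the cofibre of $\KL^{\qdr}\to\KL^{\sym}$, evaluated on polynomial rings. We express this cofibre in terms of $\Theta$ in \S\ref{s:normal}, and show in \S\ref{s:criterion} that the resulting obstruction vanishes exactly when that of $\Theta$ does.

The answer to the second question is negative. For a non-zero subgroup $\Pi\subseteq\RR$, let $G$ be the group of pairs $(g,s)$ consisting of a right continuous step function $g\colon[0,1)\to\Pi$ with finitely many steps and a real number $s$. Put $\|g\|=\int_0^1|g|$ and
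\[
M_+=\{(g,s)\in G\mid s>\|g\|\},\qquad M=M_+\cup\{0\},\qquad R_\Pi=\FF_2[M].
\]

\begin{theorem}\label{thm:example}
The normal domain $R_\Pi$ satisfies condition \textup{(a)} for every $\Pi$. It satisfies condition \textup{(b)} if and only if $\Pi$ is dense in $\RR$. In particular, $R_\ZZ$ is K-regular, but the map $\GW^{\sym}_n(R_\ZZ)\to\GW^{\sym}_n(R_\ZZ[t])$ fails to be an isomorphism for arbitrarily large $n$.
\end{theorem}

Since $\mathbb Q[\epsilon]/\epsilon^2$ satisfies (b) but not (a), neither condition in Theorem~\ref{thm:main} can be dropped. The rings $R_\Pi$ have infinite Krull dimension, and we do not address whether (a) implies (b) in finite dimension.

\subsection*{Relation to other work}
Hoyois and Land \cite{HL} represent Grothendieck-Witt theory over arbitrary bases by motivic spectra which are not required to be $\Aa^1$-invariant, and recover $\KQ$ by $\Aa^1$-localisation. Schlichting \cite{Sch25} proves homotopy invariance for the Grothendieck-Witt spaces of classical symmetric forms over a large class of regular Noetherian rings. The model for Theorem~\ref{thm:L} is the work of Cortiñas, Haesemeyer, Walker and Weibel \cite{CHW,CHWW}, who relate K-regularity in characteristic zero to cdh descent for Hochschild homology.

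The preparatory results of \S\S\ref{s:cdh}--\ref{s:normal} adapt known arguments. Descent for L-theory in characteristic zero is due to Schlichting \cite[\S9]{Sch17}; the proof in \S\ref{s:cdh} follows the method of derived blow-ups of \cite{KST,LT}. The dévissage in \S\ref{s:valuation} follows \cite[\S5, \S6.3]{CHN}, and the use of valuation rings follows \cite{KM,AMM}. On homotopy groups and for rings, the formula of \S\ref{s:normal} is a theorem of Weiss \cite{Weiss}, which was applied to polynomial rings in \cite{CR,BR}. A version for spectra, in terms of real topological cyclic homology, has been announced by Harpaz, Nikolaus and Shah (see \cite{DMP,IV}). We claim no novelty for that formula, and include a proof because we need it as a natural equivalence of spectra. The combination of toric resolutions and cyclic bar constructions in \S\ref{s:example} comes from the approach of \cite{CHWW14} to Gubeladze's nilpotence conjecture \cite{Gub}.

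\section{Recollections}\label{s:recall}

Rings are commutative, and $\Sm_S$ is the category of qcqs smooth $S$-schemes. For a functor $F$ from rings to spectra we write $\N F(R)=\cof[F(R)\to F(R[t])]$, and similarly for schemes.

\subsection{Hermitian K-theory}
We use the language of Poincaré $\infty$-categories \cite{I,II,III,IV}, as summarised in \cite[\S2]{CHN}. The $\infty$-category $\Dperf(X)$ of perfect complexes on a qcqs scheme $X$ carries the Poincaré structures $\QF^{\sym}(P)=\map(P\otimes P,\cO_X)^{\hC}$ and $\QF^{\qdr}(P)=\map(P\otimes P,\cO_X)_{\hC}$. The values of a functor $F$ on these are denoted $F^{\sym}(X)$ and $F^{\qdr}(X)$. A superscript $[n]$ indicates the $n$-fold suspension of the Poincaré structure, and a subscript $Z$ indicates supports. We need the following facts.

\begin{enumerate}
\item[(H1)] There are natural fibre sequences $\KK_{\hC}\to\KGW\to\KL$ and $\KGW^{[-1]}\to\KK\to\KGW$, and likewise for $\K$, $\GW$, $\Lth$. The additive functors $\Lth$ and $\KL$ are bordism invariant, that is, they vanish on hyperbolic, and hence on metabolic, categories. Any such functor satisfies $F^{[1]}\simeq\Sigma F$, and $\Lth$ is the initial one with a natural map $\Pn\to\Omega^\infty F$ from the space of Poincaré objects. See \cite[\S\S3.5, 4.3, 4.4]{II} and \cite{IV}.
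\item[(H2)] On idempotent complete Poincaré $\infty$-categories there is a natural fibre sequence $\Lth\to\KL\to(\tau_{<0}\KK)^{\tC}$. See \cite{IV} and \cite[\S2.3]{CHN}.
\item[(H3)] If $F$ is Karoubi-localising, then $F^{\sym}$ and $F^{\qdr}$ satisfy Nisnevich descent on qcqs schemes, and have localisation sequences with supports \cite[\S\S4.3, 4.4]{CHN}. If $F$ is additive, then pullback along $p\colon\PP^1_X\to X$ and push-forward along the section $i$ at infinity give an equivalence
\[
(p^*,i_*)\colon F^{\sym}(X)\oplus F^{\sym,[-1]}(X)\xrightarrow{\ \simeq\ }F^{\sym}(\PP^1_X),
\]
see \cite[\S6.1 and the proof of Theorem~6.3.1]{CHN}. This also holds with supports in a closed subset of $X$, since the underlying functors and their adjoints preserve such supports.
\item[(H4)] A ring $R$ is \emph{K-regular} if $\KK(R)\simeq\KK(R[t_1,\dots,t_n])$ for all $n$. This property passes to étale algebras \cite{vdK}, and so is equivalent to the $\Aa^1$-invariance of $\KK$ on $\Sm_R$. Smooth algebras over valuation rings are coherent and K-regular \cite[Corollary~2.3, Proposition~2.4]{AMM}.
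\end{enumerate}

We call a functor on rings \emph{finitary} if it preserves filtered colimits. Homotopy fixed points and the Tate construction for $\Ct$ commute with filtered colimits of spectra which are uniformly bounded above. As $\KK$ and $\Lth$ preserve filtered colimits of categories, it follows that $\Lth^{\qdr}$, $\Lth^{\sym}$ and $\Theta$ are finitary. By (H2), so are $\KL^{\qdr}$ and $\KL^{\sym}$.

\subsection{The cdh topology}\label{ss:cdh}
A finitary functor $F$ from rings to spectra is the same as a presheaf on affine schemes of finite type over $\ZZ$. Let $F_{\cdh}$ be the associated cdh sheaf on separated schemes of finite type over $\ZZ$. We use the same symbol for the finitary functor which it defines on all rings, and put
\[
\delta F=\fib[F\to F_{\cdh}].
\]
The construction is compatible with restriction to the algebras over a finitely generated ring, and has the following properties over any such ring.
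\begin{enumerate}
\item[(C1)] The operation $\delta$ is exact and preserves colimits. Indeed, a presheaf of spectra is a cdh sheaf if and only if it vanishes on $\emptyset$ and sends Nisnevich squares and abstract blow-up squares to cartesian squares, and this is stable under colimits.
\item[(C2)] A map of finitary functors which is an equivalence on valuation rings induces an equivalence of cdh sheafifications. Indeed, cdh sheaves are hypercomplete in this setting \cite[\S2.4]{EHIK}, and henselian valuation rings form a conservative family of points \cite{GK}.
\end{enumerate}

\section{Descent for quadratic L-theory}\label{s:cdh}

This section is devoted to the following result.

\begin{theorem}\label{thm:cdh}
The functor $\KL^{\qdr}$ is a cdh sheaf on separated schemes of finite type over $\ZZ$.
\end{theorem}

We first treat closed covers and a derived form of blow-ups.

\begin{lemma}\label{lem:closed}
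Let $X$ be of finite type over $\ZZ$ and let $X_1,X_2$ be closed subschemes which cover $X$ as a set. Then
$\KL^{\qdr}(X)\simeq\KL^{\qdr}(X_1)\times_{\KL^{\qdr}(X_1\cap X_2)}\KL^{\qdr}(X_2)$.
In particular $\KL^{\qdr}(X)\simeq\KL^{\qdr}(X_{\mathrm{red}})$.
\end{lemma}

\begin{proof}
Nisnevich sheaves on $X$ are hypercomplete \cite[\S3.7.7]{SAG}, so we may replace $X$ by one of its henselian local rings $R$, and $X_j$ by $R/I_j$. By (H2) it suffices to treat $\Lth^{\qdr}$ and $\tau_{<0}\KK$.

Let $k$ be the residue field of $R$. Wall's theorem says that $\Lth^{\qdr}(\widehat R)\simeq\Lth^{\qdr}(k)$, see \cite{Wall} and \cite[\S2]{III}. The same then holds for $R$. Indeed, by Artin approximation \cite{Art}, for every finitely presented $R$-algebra $A$ with a map to $\widehat R$ there is an $R$-algebra map $A\to R$ inducing the same map to $k$. Every class over $\widehat R$ comes from such an $A$, which gives surjectivity of $\Lth^{\qdr}_*(R)\to\Lth^{\qdr}_*(k)$. Every class over $R$ which vanishes over $\widehat R$ vanishes over such an $A$, which gives injectivity. This applies to all non-zero quotients of $R$, and the claim for $\Lth^{\qdr}$ follows.

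Negative K-groups are invariant under nilpotent extensions, so for $\tau_{<0}\KK$ we may assume that $I_1,I_2$ are proper ideals with $I_1\cap I_2=0$. We then have a Milnor square of local rings. By excision in non-positive degrees \cite[Chapter~XII]{Bass}, the map from $\KK(R)$ to the pullback of the other three terms is an isomorphism on $\pi_j$ for $j\le0$. As $\K_0(R/I_1)\to\K_0(R/(I_1+I_2))$ is surjective, $\tau_{<0}$ preserves this pullback.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $f_1,\dots,f_n$ be elements of a ring $R$, with $n=2d+1$ odd, and let $Y\subseteq\PP^{n-1}_R$ be defined by the equations $f_iT_j=f_jT_i$. Then $\KL^{\qdr}(R)\to\KL^{\qdr}(Y)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $B$ be the blow-up of $\Aa^n_\ZZ$ at the origin, $E$ its exceptional divisor, and $\cO(1)=\cO(-E)$. Then $Y$ is the classical truncation of the derived base change $\widetilde Y$ of $B$ along $f\colon\spec(R)\to\Aa^n_\ZZ$. For a connective ring spectrum $A$, the map $A\to\pi_0A$ induces equivalences on $\Lth^{\qdr}$ by the algebraic $\pi$-$\pi$-theorem \cite[\S1.2]{III}, and on $\tau_{<0}\KK$ by \cite[Theorem~9.53]{BGT}. By (H2) and Zariski descent for derived schemes \cite[Corollary~2.8]{HL}, we obtain $\KL^{\qdr}(\widetilde Y)\simeq\KL^{\qdr}(Y)$.

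Let $b_j\in\Dperf(\widetilde Y)$ be the pullback of $\cO_E(j)$. Its dual is $b_{-1-j}[-1]$. The cohomology of line bundles on $\PP^{n-1}$ and base change give
\[
\map(\cO,\cO)=R,\qquad \map(b_j,\cO)=0\quad(0\le j\le n-2),\qquad \map(b_j,b_l)=0\quad(1\le j-l\le n-2).
\]
Let $\cL$ be the thick subcategory generated by $b_0,\dots,b_{d-1}$, so that $\Dual\cL$ is generated by $b_{-d},\dots,b_{-1}$. Pullback identifies $\Dperf(R)$ with a full subcategory, and there are no maps from left to right in the list $\cL$, $\Dperf(R)$, $\Dual\cL$. By the sequences $\cO(j+1)\to\cO(j)\to b_j$, the subcategory generated by these three contains $\cO(-d),\dots,\cO(d)$. These line bundles generate $\Dperf(\widetilde Y)$, because $\widetilde Y$ is affine over $\PP^{n-1}_\ZZ$. We thus have a semi-orthogonal decomposition, and $\cL$ is an isotropic subcategory with homology $\Dperf(R)$. The isotropic decomposition theorem \cite[Theorem~3.2.10]{II} gives $\KL^{\qdr}(\widetilde Y)\simeq\KL^{\qdr}(R)\oplus\KL(\mathrm{Hyp}(\cL))$, and the last term is zero.
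\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdh}]
By (H3) only abstract blow-up squares need to be considered. Fix a closed subscheme $Z\subseteq X$, and for an $X$-scheme $Y$ put $F(Y)=\fib[\KL^{\qdr}(Y)\to\KL^{\qdr}(Y_Z)]$. By Lemma~\ref{lem:closed} this depends only on the set underlying $Z$. We must show that $F(X)\simeq F(Y)$ whenever $Y\to X$ is proper and an isomorphism outside $Z$.

Consider first the blow-up $\Bl_ZX$. We may assume that $X$ is affine and, adding a zero if necessary, that $Z$ is defined by an odd number of functions. Let $Y$ be as in Lemma~\ref{lem:blowup}. Applying that lemma to $X$ and to $Z$ gives $F(X)\simeq F(Y)$. The closed subschemes $\Bl_ZX$ and $Y_Z$ cover $Y$, so $F(Y)\simeq F(\Bl_ZX)$ by Lemma~\ref{lem:closed}.

A general $Y\to X$ is dominated by a blow-up $X'\to X$ with centre supported in $Z$ \cite[Tag~081T]{Stacks}. Multiplying the ideal of the centre by that of $Z$, we may assume that its support is all of $Z$. In the same way $X'\to Y$ is dominated by a blow-up $Y'\to Y$ whose centre has support $Y_Z$. In the sequence $F(X)\to F(Y)\to F(X')\to F(Y')$ both composites of two consecutive maps are equivalences, and hence so are all three maps.
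\end{proof}

\section{Homotopy invariance over valuation rings}\label{s:valuation}

We next extend the homotopy invariance theorem of \cite{CHN} to the points of the cdh topology. Fields count as valuation rings.

\begin{theorem}\label{thm:valuation}
If $A$ is a smooth algebra over a valuation ring $V$, then $\N\KL^{\sym}(A)=0$.
\end{theorem}

Every valuation ring is a filtered union of valuation rings of finite rank, so we may assume that $V$ has finite rank. Schemes of finite type over $V$ then have Noetherian underlying spaces of finite dimension.

\begin{lemma}\label{lem:heart}
Let $\cO$ be the local ring of a smooth $V$-scheme at a point $x$ lying over $\fp\subseteq V$. Let $c=\dim\cO/\fp\cO$, and put $e=c$ if $\fp=0$ and $e=c+1$ otherwise. Then $\Dperf_x(\cO)$ has a bounded t-structure whose heart consists of the finitely presented modules supported at $x$. The duality with values in $\cO[e]$ exchanges connective and coconnective objects.
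\end{lemma}

\begin{proof}
We may assume that $\fp$ is maximal. The ring $\cO/\fp\cO$ is regular of dimension $c$, and $\fp$ is a flat $V$-module, so the residue field of $\cO$ has flat dimension at most $e$. As $\cO$ is coherent and local, finitely presented modules have minimal free resolutions, and these have length at most $e$. This gives the t-structure.

Lift a regular system of parameters of $\cO/\fp\cO$ to $f_1,\dots,f_c\in\cO$. This is a regular sequence with $V$-flat quotient \cite[11.3.8]{EGA}. If $\fp\neq0$, append an element $a\in V$ with $\sqrt{(a)}=\fp$. We obtain a regular sequence of length $e$ whose vanishing locus is $\{x\}$. A finitely presented module $J$ supported at $x$ is killed by powers of its members. Hence $\mathrm{Ext}^j(J,\cO)$ vanishes for $j<e$, as well as for $j>e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valuation}]
A sheaf of spectra on a Noetherian spectral space of finite dimension vanishes if its stalks do. It therefore suffices to treat the local rings $\cO$ of $A$, which we do by induction on their dimension. The sheaf $\N\KL^{\sym}$ vanishes on the punctured spectrum of $\cO$ by the inductive hypothesis, so it remains to show that $\N\KL^{\sym}_x(\cO)=0$, where $x$ is the closed point.

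Let $\cO'$ be the local ring of $\PP^1_{\cO}$ at $x'=(x,\infty)$ and let $u$ be the coordinate at infinity. Consider the Poincaré functor
\[
i_*\colon\C=\Dperf_x(\cO)\longrightarrow\C'=\Dperf_{x'}(\PP^1_{\cO})\simeq\Dperf_{x'}(\cO'),
\]
for the symmetric structures with values in $\cO[e]$ and $\cO'[e+1]$. Comparing the projective line formula (H3) with the localisation sequence for $\Aa^1\subseteq\PP^1$, we see that $\N\KL^{\sym}_x(\cO)=0$ if and only if $i_*$ is an equivalence on $\KL$. The same comparison and (H4) show that $i_*$ is an equivalence on $\KK$. By (H2) we are left to show that it is an equivalence on $\Lth$. It is split injective on L-groups by (H3).

For a bounded t-structure exchanged by the duality, the odd symmetric L-groups vanish and the even ones are the Witt groups of symmetric or skew-symmetric forms in the heart, see \cite[\S1.3]{III} or \cite[\S5.3]{CHN}. By Lemma~\ref{lem:heart} this applies to $\C$ and $\C'$, and $i_*$ identifies the heart of $\C$ with the objects of the heart of $\C'$ which are killed by $u$. Let $J$ be an object of the latter heart with a non-degenerate form, and suppose that $u^lJ=0$ for some $l\ge2$. Since $u$ is self-adjoint, the subobject $I=u^{l-1}J$ is isotropic and $I^\perp=\ker(u^{l-1})$. Thus $J$ is Witt equivalent to $I^\perp/I$, which is killed by $u^{l-1}$. By induction its class lies in the image of $i_*$.
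\end{proof}

\section{Normal L-theory}\label{s:normal}

For a Poincaré $\infty$-category $(\C,\QF)$, let $\QF^{\qdr}$ be the quadratic structure with the same duality $\Dual$, and let $\Lth^{\nor}(\C,\QF)$ be the cofibre of $\Lth(\C,\QF^{\qdr})\to\Lth(\C,\QF)$. In \S\ref{ss:weiss} we prove a natural form of Weiss' formula for this spectrum, and in \S\ref{ss:poly} we spell it out for polynomial rings.

\subsection{Weiss' formula}\label{ss:weiss}
There is a fibre sequence $\QF^{\qdr}\to\QF\xrightarrow{\ell}\Lambda$, in which the linear part $\Lambda$ is represented by an object $\cE\in\Ind(\C)$. Write $\langle x,y\rangle=\map(\Dual x,y)$, and extend this symmetric pairing to $\Ind(\C)$ by filtered colimits.

\begin{construction}\label{con:E}
For an object $\gamma\colon x\to\cE$ of the filtered category $\C_{/\cE}$ there are two natural maps $\QF(\Dual x)\to\Lambda(\Dual x)$, namely $q\mapsto\ell(q)$ and $q\mapsto\gamma\circ q_\sharp$. We denote their colimits over $\C_{/\cE}$ by
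\[
r,f\colon\ \Xi(\C,\QF):=\colim\QF(\Dual x)\longrightarrow\Theta(\C,\QF):=\langle\cE,\cE\rangle ,
\]
respectively, and put $\Psi(\C,\QF)=\fib(r-f)$. All of this is natural in Poincaré functors. There is a fibre sequence
\begin{equation}\label{eq:isotropy}
\Theta_{\hC}\longrightarrow\Xi\xrightarrow{\ r\ }\Theta ,
\end{equation}
where $\Ct$ acts on $\langle\cE,\cE\rangle$ by the symmetry $\sigma$. The map $f$ factors through $\Theta^{\hC}$, and its restriction to $\Theta_{\hC}$ is the norm.

An element of $\pi_0\Psi$ is represented by a tuple $(w,q,\gamma,\kappa)$, where $q$ is a form on $w$, $\gamma\colon\Dual w\to\cE$ is a map and $\kappa\colon\ell(q)\simeq\gamma\circ q_\sharp$ is a homotopy. If $h\colon v\to w$ is a map and $\gamma=\gamma'\circ\Dual h$, then $(v,h^*q,\gamma',h^*\kappa)$ represents the same element. When $q$ is a Poincaré form the space of pairs $(\gamma,\kappa)$ is contractible, so we obtain a natural map $\Pn\to\Omega^\infty\Psi$.
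\end{construction}

\begin{proposition}\label{prop:weiss}
This map induces a natural equivalence $\Lth^{\nor}\simeq\Psi$.
\end{proposition}

\begin{proof}
We first show that $\Psi$ is additive. By \eqref{eq:isotropy} it suffices to do so for $\Theta$. Let $\C'\xrightarrow{i}\C\xrightarrow{p}\C''$ be a split Poincaré-Verdier sequence, with right adjoints $i^R$ and $p^R$. The linear parts of $\C'$ and $\C''$ are represented by $\cE'=i^R\cE$ and $\cE''=p\cE$, and there is a fibre sequence $i\cE'\to\cE\to p^R\cE''$. We have $\langle z,p^Ry\rangle\simeq\langle pz,y\rangle$, which vanishes for $z$ in the image of $i$. Applying $\langle\cE,-\rangle$ to the fibre sequence therefore gives a fibre sequence $\Theta(\C')\to\Theta(\C)\to\Theta(\C'')$.

The functor $\Psi$ vanishes whenever $\cE=0$, and so on quadratic structures and in particular on hyperbolic categories. By (H1) we obtain a natural map $\Lth\to\Psi$, which factors through $\Lth^{\nor}$. Both $\Lth^{\nor}$ and $\Psi$ are bordism invariant, so it suffices to show that this map is always bijective on $\pi_0$.

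Let $\cA=\Met(\C,\QF^{[1]})$ be the metabolic category, whose objects are the arrows $[a\to b]$ of $\C$. The target functor $\cA\to(\C,\QF^{[1]})$ is a split Poincaré-Verdier projection, and we identify $(\C,\QF)$ with its kernel by $a\mapsto[a\to0]$. Let $\cN$ be the pullback of $\cA$ along $(\C,(\QF^{\qdr})^{[1]})\to(\C,\QF^{[1]})$. By additivity the inclusion $(\C,\QF)\to\cN$ is an equivalence on $\Lth^{\nor}$ and on $\Psi$. The quadratic structure associated to $\cN$ is metabolic, so it has trivial L-theory and $\Lth^{\nor}(\cN)=\Lth(\cN)$. We are thus reduced to showing that $\Lth_0(\cN)\to\pi_0\Psi(\cN)$ is bijective.

\emph{Injectivity.} Suppose that the class of a Poincaré object $(w,q)$ of $\cN$ vanishes in $\pi_0\Psi(\cN)$. Then it vanishes at some stage of the filtered colimit. Hence there are maps $h\colon v\to w$ and $\gamma\colon\Dual v\to\cE_{\cN}$, a homotopy $\ell(q)\simeq\gamma\circ\Dual h\circ q_\sharp$, and a null-homotopy $\eta$ of $h^*q$, such that $\ell(\eta)$ corresponds to $\gamma\circ\eta_\sharp$. Now $\ell(\eta)$ extends $\ell(q)$ to a map $\cof(h)\to\cE_{\cN}$, and $\eta_\sharp$ extends $\Dual h\circ q_\sharp$ to a map $\cof(h)\to\Dual v$. The compatibility says that the first map is the second followed by $\gamma$. Surgery along $(h,\eta)$ \cite[\S2.4]{II} produces a Poincaré object cobordant to $(w,q)$, with underlying object $\fib[\cof(h)\to\Dual v]$. The linear part of its form is the restriction of $\cof(h)\to\cE_{\cN}$, and is therefore null. So this form has a quadratic refinement, and its class in $\Lth_0(\cN)$ is zero.

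\emph{Surjectivity.} Every element of $\pi_0\Psi(\cN)$ is represented by a tuple $(w,q,\gamma,\kappa)$ in $(\C,\QF)$. The algebraic Thom isomorphism \cite[\S2.4]{I} provides a Poincaré object $(z,\beta)$ of $\cA$, with $z=[a\to b]$ and $w=\fib[a\to b]$, such that $\beta$ restricts to $q$ along the canonical map $\epsilon\colon w\to z$. By the definition of the metabolic structure, $\epsilon^*\colon\Lambda_{\cA}(z)\to\Lambda(w)$ is an equivalence. Since $\cN$ and $\cA$ have the same duality, it follows that
\[
\QF_{\cN}(z)\simeq\QF_{\cA}(z)\times_{\Lambda(w)}\Lambda_{\cN}(z).
\]
The point $\lambda=\gamma\circ\Dual\epsilon\circ\beta_\sharp$ of $\Lambda_{\cN}(z)$ restricts to $\gamma\circ q_\sharp$ on $w$. Thus $(\beta,\kappa,\lambda)$ is a Poincaré form on $z$ in $\cN$ with linear part $\lambda$. The associated tuple consists of this form, the map $\gamma\circ\Dual\epsilon$ and the identity homotopy of $\lambda$. Its restriction along $\epsilon$ is $(w,q,\gamma,\kappa)$, as required.
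\end{proof}

\subsection{Polynomial rings}\label{ss:poly}
For $(\Dperf(R),\QF^{\sym})$ we have $\cE=\cE_R$ and $\langle x,y\rangle=x\otimes_Rx'$ with $x'=y$, so Construction~\ref{con:E} recovers the functor $\Theta(R)$ of the introduction. Moreover $\Xi(R)=\Gamma_R(\cE_R)$, where $\Gamma_R$ is the extension by filtered colimits of the functor $x\mapsto(x\otimes_Rx)^{\hC}$ on perfect complexes. By (H2) and Proposition~\ref{prop:weiss} there are fibre sequences of finitary functors on rings
\begin{equation}\label{eq:normal}
\KL^{\qdr}\to\KL^{\sym}\to\Lth^{\nor}\qquad\text{and}\qquad\Lth^{\nor}\to\Xi\xrightarrow{\,r-f\,}\Theta .
\end{equation}

\begin{lemma}\label{lem:weights}
There are equivalences, natural in $R$,
\[
\Theta(R[t])\simeq\bigoplus_{(w,i)}\Theta(R)_{w,i},\qquad
\Xi(R[t])\simeq\bigoplus_{w\text{ odd}}\Theta(R)_w\ \oplus\bigoplus_{(w,i),\ w\text{ even}}\Xi(R)_{w,i}.
\]
Here the subscripts merely label the summands, with $w\in\NN$, $i\in\{0,1\}$ and $w\ge i$. The summands with $w=0$ are the images of $\Theta(R)$ and $\Xi(R)$. Up to natural homotopy on each summand,
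\[
f(\xi_{w,i})=(f\xi)_{w,i},\qquad r(\xi_{w,i})=(r\xi)_{w/2,i},\qquad
f(\theta_w)=\theta_{w,0}+(\sigma\theta)_{w,1},\qquad r(\theta_w)=0.
\]
\end{lemma}

\begin{proof}
Scaling forms by $t$ induces an endomorphism $\mu$ of the $R[t]$-module $\cE_{R[t]}$. Scaling a form by $t^2$ is the same as pulling it back along multiplication by $t$, so $\mu^2$ is naturally homotopic to the module action of $t$. Let $Y=R[t]\otimes_R\cE_R$, let $e_0\colon Y\to\cE_{R[t]}$ be the canonical map and put $e_1=\mu e_0$. On homotopy groups $e_0$ and $e_1$ are the inclusions of the even and odd powers of $t$ in $\widehat{\mathrm H}{}^*(\Ct;R)[t]$. Hence $(e_0,e_1)\colon Y\oplus Y\to\cE_{R[t]}$ is an equivalence.

Thus $\Theta(R[t])$ is the sum of the $\Theta(R)\,t^l\,e_i\otimes e_j$. We give this summand the label $(2l+i+j,\,i)$. Likewise
\[
\Xi(R[t])\simeq\Gamma_{R[t]}(Y)\oplus(Y\otimes_{R[t]}Y)\oplus\Gamma_{R[t]}(Y).
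\]
The middle term is $\Theta(R)[t]$, and we give $\Theta(R)t^l$ the label $2l+1$. It maps to $\Xi(R[t])$ through homotopy orbits, which gives the last two formulas. Since perfect complexes are bounded, $\Gamma_{R[t]}(Y)\simeq\Xi(R)[t]$, with $t$ acting by scaling. We give $\Xi(R)t^n$ in the copy belonging to $e_i$ the label $(2n+2i,\,i)$. On this summand $f$ is given by $\xi\mapsto t^n(e_i\otimes e_i)f(\xi)$, and $r$ by $\xi\mapsto(e_i\otimes\mu^ne_0)r(\xi)$. As $\mu^{2l+j}e_0\simeq t^le_j$, these are the first two formulas.
\end{proof}

\section{The representability criterion}\label{s:criterion}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:L}, beginning with the case of one variable.

\begin{proposition}\label{prop:one}
For a ring $R$, we have $\N\KL^{\sym}(R)=0$ if and only if $\delta\Theta(R)=0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:valuation} and (C2) the cdh sheafification of $\N\KL^{\sym}$ vanishes, and by Theorem~\ref{thm:cdh} the functor $\N\KL^{\qdr}$ is a cdh sheaf. With \eqref{eq:normal} this gives
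\begin{equation}\label{eq:NL}
\N\KL^{\sym}\simeq\delta(\N\KL^{\sym})\simeq\delta(\N\Lth^{\nor})\simeq\fib\big[\,r-f\colon\delta(\N\Xi)\to\delta(\N\Theta)\,\big].
\end{equation}
Put $T=\pi_*\delta\Theta(R)$ and $X=\pi_*\delta\Xi(R)$. By (C1), the effect of the last map in \eqref{eq:NL} on homotopy groups is given by the formulas of Lemma~\ref{lem:weights} for $w>0$, with $T$ and $X$ in place of $\Theta(R)$ and $\Xi(R)$. Moreover \eqref{eq:isotropy} gives a fibre sequence
\begin{equation}\label{eq:isotropy2}
\delta\Theta(R)_{\hC}\longrightarrow\delta\Xi(R)\xrightarrow{\ r\ }\delta\Theta(R).
\end{equation}
If $T=0$ then $X=0$, and hence $\N\KL^{\sym}(R)=0$.

Conversely, suppose that $\N\KL^{\sym}(R)=0$, so that $r-f$ is bijective. This map splits as a direct sum according to the odd part of $w$. We consider the summand in which $w$ is a power of 2. Let
\[
\partial\colon\bigoplus_{l\ge1}X\longrightarrow\bigoplus_{l\ge0}T,\qquad\partial(\xi_l)=(r\xi)_{l-1}-(f\xi)_l ,
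\]
let $C$ be its cokernel, and let $j\colon T\to C$ be induced by the summand $l=0$. The part of $r-f$ under consideration is
\[
(\theta,\xi,\xi')\longmapsto\big(\partial\xi-\theta_0,\ \partial\xi'-(\sigma\theta)_0\big).
\]
Since it is bijective, so is $(j,j\sigma)\colon T\to C\oplus C$. In particular $T$ is an induced $\Ct$-module.

The homotopy orbit spectral sequence now gives $\pi_*(\delta\Theta(R)_{\hC})=T_{\Ct}$, and the composite $T_{\Ct}\to X\xrightarrow{f}T^{\Ct}$, being the norm, is bijective. So $T_{\Ct}\to X$ is injective, and $r$ is surjective by \eqref{eq:isotropy2}. Furthermore, every element of $X$ can be changed by an element of $T_{\Ct}=\ker(r)$ so as to lie in $\ker(f)$. Every $\theta\in T$ is therefore of the form $r\xi$ with $f\xi=0$, and then $\theta_0=\partial(\xi_1)$. Hence $j=0$. As $(j,j\sigma)$ is injective, we conclude that $T=0$.
\end{proof}

\begin{proposition}[Smooth base change]\label{prop:smooth}
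If $R'$ is étale over $R[t_1,\dots,t_n]$, then
\[
\delta\Theta(R')\simeq\big(R'\otimes_R\delta\Theta(R)\big)^{\oplus4^n}.
\]
In particular $\delta\Theta(R_\fp)\simeq\delta\Theta(R)_\fp$ for every prime ideal $\fp$ of $R$.
\end{proposition}

\begin{proof}
Descend $R'$ to an étale algebra $R_0'$ over $R_0[t_1,\dots,t_n]$, where $R_0\subseteq R$ is finitely generated. For an $R_0$-algebra $A$ write $A'=R_0'\otimes_{R_0}A$. The formation of $\cE_A$ commutes with étale base change \cite[Lemma~2.4]{HL}. With the first step in the proof of Lemma~\ref{lem:weights}, this gives natural equivalences
\[
\cE_{A'}\simeq(A'\otimes_A\cE_A)^{\oplus2^n}\qquad\text{and}\qquad\Theta(A')\simeq\big(R_0'\otimes_{R_0}\Theta(A)\big)^{\oplus4^n}.
\]
The functor $A\mapsto\Theta_{\cdh}(A')$ is a cdh sheaf. If $A$ is a valuation ring, then $\Theta(A')\to\Theta_{\cdh}(A')$ is an equivalence by Theorem~\ref{thm:valuation} and Proposition~\ref{prop:one}. By (C2), this functor is thus the sheafification of $A\mapsto\Theta(A')$, and the formula follows from (C1). The last assertion follows from the case $n=0$ by passing to a filtered colimit.
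\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Conditions (1) and (3) are equivalent by Proposition~\ref{prop:one}, and (2) implies (1). Assume (3). By Propositions~\ref{prop:smooth} and~\ref{prop:one}, $\N\KL^{\sym}$ vanishes on every affine scheme which is étale over some $\Aa^n_R$. Zariski descent for finite covers then shows that it vanishes on $\Sm_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functors $\Theta$ and $\Theta_{\cdh}$ vanish on $\ZZ[\frac12]$-algebras. By Proposition~\ref{prop:smooth}, condition (b) therefore holds if and only if $\delta\Theta(R)=0$ for all affine opens $\spec(R)\subseteq S$. By Theorem~\ref{thm:L} and Zariski descent, this is equivalent to the $\Aa^1$-invariance of $\KL^{\sym}$ on $\Sm_S$.

If $\KGW^{\sym}$ is represented by a motivic spectrum, then it is $\Aa^1$-invariant on $\Sm_S$. So is $\KGW^{\sym,[-1]}$, by the projective line formula. The two fibre sequences of (H1) then show that $\KK$ and $\KL^{\sym}$ are $\Aa^1$-invariant, which gives (a) and (b).

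Conversely, (a) and (b) imply by (H1) that $\KGW^{\sym,[n]}$ is $\Aa^1$-invariant for every $n$. These sheaves are the terms of the $\PP^1$-spectrum whose $\Aa^1$-localisation is by definition $\KQ_S$ \cite[\S7.4, \S8.1]{CHN}. That $\PP^1$-spectrum is thus already a motivic spectrum, and agrees with $\KQ_S$.
\end{proof}

\begin{corollary}\label{cor:connective}
The functor $\GW^{\sym}$ is represented by a motivic spectrum over $S$ if and only if \textup{(a)} and \textup{(b)} hold and smooth $S$-schemes have no negative K-groups.
\end{corollary}

\begin{proof}
If the negative K-groups vanish, then $\GW^{\sym}=\KGW^{\sym}$ on $\Sm_S$ by (H1) and (H2). It thus suffices to show that they vanish when $\GW^{\sym}$ is a Nisnevich sheaf. In that case $\GW^{\sym,[-1]}$ and connective K-theory are sheaves by (H3) and (H1). The standard cover of $\PP^1_X$ then shows that $\K_0(\Aa^1_X)^{\oplus2}\to\K_0(\mathbb G_{m,X})$ is surjective for all $X\in\Sm_S$. By the fundamental theorem of K-theory, $\KK_{-1}$ vanishes on $\Sm_S$, and hence so do the lower groups.
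\end{proof}

\begin{remark}
Valuation rings, and smooth algebras over them, satisfy (a) and (b) by (H4), Theorem~\ref{thm:valuation} and Theorem~\ref{thm:L}. For a regular Noetherian scheme of any dimension, (b) follows from Theorem~\ref{thm:L} and the theorem of Calmès, Harpaz and Nardin \cite[Theorem~6.3.1]{CHN}, applied to its local rings.
\end{remark}

\section{K-regular rings without hermitian homotopy invariance}\label{s:example}

This last section contains the proof of Theorem~\ref{thm:example}. We put $k=\FF_2$, $R=R_\Pi$ and $\fm=k[M_+]$. We compare the linear invariants of $R$ with those of the group ring $k[G]$ in \S\ref{ss:bar}, and do the same for their cdh sheafifications in \S\ref{ss:toric}.

\subsection{Two bar constructions}\label{ss:bar}
For a commutative monoid $P$, let $\Bcy(P)$ be its cyclic bar construction. Let $\cB(P)=\mathrm B(P,P,P)$ be the two-sided bar construction in which the middle copy acts on the outer ones through multiplication by 2. There are natural equivalences
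\begin{equation}\label{eq:monoid}
\THH(k[P])\simeq\THH(k)\otimes\Sigma^\infty_+\Bcy(P),\qquad\Theta(k[P])\simeq\Theta(k)\otimes\Sigma^\infty_+\cB(P).
\end{equation}
The first is standard \cite[\S IV.3]{NS}. For the second, note that $k[P]^{\tC}\simeq k^{\tC}\otimes\Sigma^\infty_+P$. The Tate diagonal of a suspension spectrum is induced by the diagonal of the space (see the proof of \cite[Lemma~IV.3.1]{NS}). Hence the Frobenius of $k[P]$ is the tensor product of that of $k$ with the doubling map of $P$, and the formula follows.

Adding up the entries of a simplex, with the middle ones doubled in the case of $\cB$, decomposes the two spaces into parts $\Bcy(P;m)$ and $\cB(P;m)$ of weight $m\in P$. For a group $H$, a subset $W\subseteq H$ and $F\in\{\THH,\Theta\}$, we write $F(H;W)$ for the summand of $F(k[H])$ with weights in $W$.

We order $G$ by declaring $x\le y$ if $y-x\in M$, and give it the topology of the norm $\|g\|+|s|$. The set $M_+$ is open. For any finite subset of $M_+$, the elements of $M_+$ which are strictly below all its members form an open set, and this set contains $(0,\epsilon)$ for all small $\epsilon>0$. In weight zero both bar constructions of $M$ are points.

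\begin{lemma}\label{lem:cyclic}
The map $\Bcy(M;m)\to\Bcy(G;m)$ is a weak equivalence for every $m\in M_+$.
\end{lemma}

\begin{proof}
The target is the nerve of $G$. The pullback $Y$ of its universal cover is the ordered simplicial complex with vertex set $G$ whose simplices are the chains $x_0<\dots<x_n\le x_0+m$. We must show that $Y$ is weakly contractible.

Let $U=\{a\in G\mid0<a<m\}$. This is an open set, and as a poset it is non-empty and downward directed. Let $Y'\subseteq Y$ consist of the chains with $x_j-x_i\in U$ for all $i<j$. Every other simplex contains exactly one edge of the form $\{x,x+m\}$. The link of such an edge is the nerve of $x+U$, which is contractible. So $Y$ arises from $Y'$ by attaching the joins of these edges with their links along contractible subcomplexes, and $Y'\to Y$ is a weak equivalence.

Let $K\subseteq Y'$ be a finite subcomplex. Call a map $\phi$ from its vertices to $G$ \emph{admissible} if $\phi(y)-\phi(x)\in U$ for each edge $x<y$ of $K$. Such a map defines a simplicial map $K\to Y'$, and we claim that its homotopy class is a locally constant function of $\phi$. Indeed, for $c=(0,\epsilon)$ with $\epsilon>0$ small, we have $\phi(y)+c-\phi(x)\in U$ whenever $x=y$ or $x<y$ is an edge. For all admissible $\psi$ close to $\phi$, we then have $\phi(y)+c-\psi(x)\in U$ for the same pairs. The chains
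\[
\psi(x_0)<\dots<\psi(x_i)<\phi(x_i)+c<\dots<\phi(x_n)+c
\]
thus lie in $Y'$, and form a homotopy from $\psi$ to $\phi+c$. This proves the claim.

Write $m=(h,\tau)$, let $\varepsilon$ be the sign of the function $h$, and define endomorphisms of $G$ by
\[
\rho_\lambda(g,s)=\Big(g\cdot1_{[\lambda,1)},\ s-\int_0^\lambda\varepsilon g\Big),\qquad0\le\lambda\le1.
\]
They preserve $U$. Indeed, if $s>\|g\|$ and $\tau-s>\|h-g\|$, then $s-\int_0^\lambda\varepsilon g>\int_\lambda^1|g|$, and the pointwise inequality $|h-g|+\varepsilon g\ge|h|$ gives
\[
\tau-s+\int_0^\lambda\varepsilon g\ >\ \int_0^\lambda|h|+\int_\lambda^1|h-g|\ =\ \big\|h-g\cdot1_{[\lambda,1)}\big\|.
\]
We obtain a continuous path of admissible maps from the inclusion of $K$ to $\rho_1$, which takes values in $\{0\}\times\RR$. The set $U$ meets this line in the interval $(0,\tau-\|h\|)$, so the path can be continued by the maps $\mu\rho_1$ for $0<\mu\le1$. For small $\mu$ the image of the vertices has diameter less than $\tau-\|h\|$, and spans a single simplex of $Y'$. Hence $K\to Y'$ is null-homotopic.
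\end{proof}

\begin{lemma}\label{lem:double}
The maps $\cB(M;m)\to\cB(G;m)\simeq G/2G$, for $m\in M_+$, are all weak equivalences if $\Pi$ is dense. Otherwise one of them is not surjective on components.
\end{lemma}

\begin{proof}
Since $M\cap2G=2M$, the part of $\cB(M;m)$ over a coset $v\in G/2G$ is the nerve of the poset $\{a\in v\mid0\le a\le m\}$. For $v=2G$ this has a least element. If $\Pi$ is dense then every coset is dense in $G$, so for $v\neq2G$ the poset is non-empty and downward directed.

Otherwise $\Pi=c\ZZ$ for some $c>0$. Take $m=(0,2c)$, and let $v$ be the coset of $(c,0)$, where $c$ denotes the constant function. Every $(g,s)\in v$ has $\|g\|\ge c$, because all values of $g$ are odd multiples of $c$. The inequalities $0\le(g,s)\le m$ would give $s>c$ and $2c-s>c$. So the poset is empty.
\end{proof}

\subsection{Toric approximations}\label{ss:toric}
To treat K-theory, fix $n\ge1$. For a cyclotomic spectrum $Z$ let $\Phi(Z)$ be the cofibre of
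\[
\TC(Z)/2\longrightarrow\TC\big(Z\otimes\THH(\mathbb S[\NN^n])\big)/2 ,
\]
and for a ring $A$ put $\Phi(A)=\Phi(\THH(A))$. The functor $\Phi$ is exact and preserves filtered colimits of connective cyclotomic spectra \cite[Theorem~2.7]{CMM}. The fibre of the cyclotomic trace $\KK\to\TC$ is a cdh sheaf \cite[Appendix~A]{LT}. With (H4) and (C2), this gives a natural equivalence
\begin{equation}\label{eq:NK}
\cof\big[\KK(A)\to\KK(A[t_1,\dots,t_n])\big]/2\ \simeq\ \delta\Phi(A).
\end{equation}
In particular $\delta\Phi$ vanishes on smooth $k$-algebras and on $k[G]$, which is a filtered colimit of such. The same holds for $\delta\Theta$, by Theorem~\ref{thm:valuation} and Proposition~\ref{prop:one}.

The cyclotomic Frobenius at a prime $p$ multiplies weights by $p$. Suppose that $W\subseteq H$ and its complement are both stable under multiplication by positive integers. Then $\THH(H;W)$ is a summand of $\THH(k[H])$ as a cyclotomic spectrum, and we put $\Phi(H;W)=\Phi(\THH(H;W))$. Finally, for an ideal $I\subseteq A$ we write $F(A,I)=\fib[F(A)\to F(A/I)]$.

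\begin{lemma}\label{lem:toric}
Let $H$ be a lattice, let $P$ be the set of lattice points in a rational polyhedral cone of full dimension, and let $P_+$ be the set of those in its interior. For $F\in\{\Theta,\Phi\}$ the composite
\[
F_{\cdh}(k[P],k[P_+])\longrightarrow F_{\cdh}(k[H])\simeq F(k[H])\longrightarrow F(H;P_+)
\]
is an equivalence. For $F=\Theta$, the image of the first map on homotopy groups is $\pi_*\Theta(H;P_+)$.
\end{lemma}

\begin{proof}
The ideal $k[P_+]$ defines the complement of the torus in $\spec(k[P])$. Choose a toric resolution $Y\to\spec(k[P])$, with boundary the strict normal crossings divisor $D$. For a Zariski sheaf $F$, let $F(Y;D)$ be the total fibre of the cube formed by its values on $Y$ and on the intersections of the components of $D$. All these schemes are smooth. Descent for the resolution and for closed covers therefore identifies $F_{\cdh}(k[P],k[P_+])$ with $F(Y;D)$ for $F\in\{\Theta,\Phi\}$. Moreover $\Phi(Y;D)=\Phi(\THH(Y;D))$. So it suffices to show that, for $F\in\{\THH,\Theta\}$, restriction to the torus maps $\pi_*F(Y;D)$ isomorphically onto $\pi_*F(H;P_+)$.

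Both bar constructions preserve products. For both of them, the inclusion $\NN\subseteq\ZZ$ is an equivalence in positive weights, and restriction to the origin of $\spec(k[\NN])$ is the projection to weight zero. Each toric chart $Y'\subseteq Y$ is a product of copies of $\Aa^1$ and $\mathbb G_m$. Hence $\pi_*F(Y';D)$ maps isomorphically onto $\pi_*F(H;W)$, where $W$ is the set of weights occurring in the sections of $\cO_Y(-D)$ over $Y'$. In weight $m$, the \v Cech complex of these groups is thus the tensor product of the $k$-vector space $\pi_*F(H;\{m\})$ with the weight $m$ part of the \v Cech complex of $\cO_Y(-D)\cong\omega_Y$. This sheaf has global sections $k[P_+]$ and no higher cohomology \cite[Chapter~I, \S3]{KKMS}. The descent spectral sequence of the finite cover by toric charts now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Consider the pairs $(H,P)$ as in Lemma~\ref{lem:toric} with $0\neq H\subseteq G$ and $P\subseteq M$, ordered by inclusion of $H$, $P$ and $P_+$. If $H\subseteq G$ is finitely generated, then $s-\|g\|$ extends to a continuous, concave and positively homogeneous function on $H\otimes\RR$. Hence $H\cap M_+$ is the set of lattice points of an open convex cone, and every non-empty finite subset of it lies in some $P_+$. It follows that our poset is directed, and that $(R,\fm)$ is the colimit of the pairs $(k[P],k[P_+])$. In particular $R$ is a normal domain.

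For $F\in\{\Theta,\Phi\}$ consider the maps
\[
F(R,\fm)\xrightarrow{\ \alpha\ }F_{\cdh}(R,\fm)\xrightarrow{\ \beta\ }F(G;M_+),
\]
where $\beta$ is defined through $F_{\cdh}(k[G])\simeq F(k[G])$. Since $R/\fm=k$ and $\delta F(k)=0$, the fibre of $\alpha$ is $\delta F(R)$.

Let $F=\Phi$. A class in the kernel of $\pi_*\beta$ comes from some pair $(H,P)$, which we may enlarge so that the class already vanishes in $\Phi(H;H\cap M_+)$. It then vanishes in $\Phi(H;P_+)$, and is zero by Lemma~\ref{lem:toric}. So $\pi_*\beta$ is injective. On the other hand, $\beta\alpha$ is an equivalence by \eqref{eq:monoid} and Lemma~\ref{lem:cyclic}. Hence $\alpha$ is an equivalence. By \eqref{eq:NK}, multiplication by 2 is invertible on $\KK_*(R[t_1,\dots,t_n])/\KK_*(R)$. For an $\FF_2$-algebra these groups are 2-power torsion \cite{Weibel}, so they vanish. As $n$ was arbitrary, $R$ is K-regular, and (a) holds by (H4).

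Let $F=\Theta$. Passing to the colimit in Lemma~\ref{lem:toric} shows that $\pi_*\Theta_{\cdh}(R,\fm)$ injects into $\pi_*\Theta(k[G])$ with image $\pi_*\Theta(G;M_+)$, so $\beta$ is an equivalence. Since $\Theta(k)\neq0$, it follows from \eqref{eq:monoid} and Lemma~\ref{lem:double} that $\beta\alpha$ is an equivalence exactly when $\Pi$ is dense. By Proposition~\ref{prop:smooth}, this is the assertion about (b).

Finally, for $\Pi=\ZZ$ we have $\N\KGW^{\sym}(R)\simeq\N\KL^{\sym}(R)\neq0$, by K-regularity and Proposition~\ref{prop:one}. The homotopy groups of $\KL^{\sym}$ are naturally 4-periodic, so this spectrum has non-zero homotopy groups in arbitrarily large degrees. In positive degrees the homotopy groups of $\KGW^{\sym}$ and $\GW^{\sym}$ agree \cite[\S2.3]{CHN}, which gives the last claim.
\end{proof}

\end{document}
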